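\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\Q{\mathcal{Q}}
\def\W{\mathcal{W}}
\def\Bad{\mathcal{B}}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\ep{\varepsilon}
\def\rank{\operatorname{rank}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\inte{\operatorname{int}}

\title[Optimal smoothness with singular Hessian minors]{The optimal smoothness of approximations with singular Hessian minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k\le n$, $1\le p<k$ and $0\le\alpha<1$. Liu, Mal\'y and Pakzad approximated any function in $W^{2,p}\cap c^{1,\alpha}$, in $C^{1,\alpha}$ and weakly in $W^{2,p}$, by functions whose Hessian has rank less than $k$ almost everywhere. We show that the approximating functions can be taken in all the spaces $W^{2+\sigma,q}$ with $\sigma q<\min\{1,(1-\alpha)(k-q)\}$ at once. If $k\le 4$ or $p\ge\lceil k/2\rceil$, the approximation fails for every other pair $(\sigma,q)$, borderline pairs included.
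\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\rn$ be a bounded Lipschitz domain and $k\in\{2,\dots,n\}$. We study the inequality
\begin{equation}\label{rik}
\rank D^2u<k\qquad\text{a.e. in }\Omega,
\end{equation}
which for $k=n$ is the degenerate Monge--Amp\`ere equation in the pointwise sense. Its regular solutions are rigid: their graphs are ruled. For $C^2$ functions this goes back to Chern and Lashof \cite{CL} and Hartman and Nirenberg \cite{HN}. In the plane it was extended to $W^{2,\infty}$ by Kirchheim \cite{Kir} and to $W^{2,2}$ by Pakzad \cite{Pak}. Jerrard and Pakzad \cite{JP} proved a weak form of developability for $W^{2,k}$ solutions in all dimensions.

Below the exponent $k$ there are many solutions. Liu and Mal\'y \cite{LM} found a strictly convex one in $W^{2,p}\cap C^{1,\alpha}$, $p<k$. Faraco, Mora-Corral and Oliva \cite{FMO} found one with Hessian in weak $L^k$, and Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX} gave a general method for such endpoint bounds. Liu, Mal\'y and Pakzad \cite[Theorem 1.1]{LMP} proved that every $u\in W^{2,p}(\Omega)$, $p<k$, is a weak limit of solutions, and that the convergence can be made strong in $C^{1,\alpha}$ if $u$ lies in the little H\"older space $c^{1,\alpha}$.

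These works settle how integrable the Hessian of a flexible solution can be. We ask how differentiable it can be. The constructions just quoted superpose laminations on widely separated scales and give no estimate above order two. For some bounded differential inclusions from elasticity, convex integration solutions with fractionally differentiable gradient were obtained by R\"uland, Zillinger and Zwicknagl \cite{RZZ}, with exponents that are not optimal. We know of no such result for \eqref{rik}. Our first theorem keeps all the conclusions of \cite[Theorem 1.1]{LMP} and adds higher differentiability.

\begin{thm}\label{t:main}
Let $1\le p<k$, $0\le\alpha<1$ and $u\in W^{2,p}(\Omega)$. There are functions $u_j\in W^{2,p}(\Omega)\cap c^{1,\alpha}(\overline\Omega)$ with the following properties.
\begin{enumerate}
\item On an open set of full measure in $\Omega$, $u_j$ is $C^\infty$ and $\rank D^2u_j<k$.
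\item $u_j\to u$ weakly in $W^{2,p}(\Omega)$. If $u\in c^{1,\alpha}(\overline\Omega)$, then also $u_j\to u$ in $C^{1,\alpha}(\overline\Omega)$.
\item $u_j\in W^{2+\sigma,q}(\Omega)$ for all $\sigma\ge0$ and $q\ge1$ such that
\begin{equation}\label{range}
\sigma q<\min\{1,\ (1-\alpha)(k-q)\}.
\end{equation}
\end{enumerate}
\end{thm}

The choice $\sigma=0$ shows that $u_j\in W^{2,q}$ for every $q<k$, and in particular $u_j\in W^{2,\lceil k/2\rceil}$. Hence, by the next theorem, no pair $(\sigma,q)$ can be added to \eqref{range}, whatever $n$, $k$ and $\alpha$ are.

\begin{thm}\label{t:rigid}
Let $0\le\alpha<1$, $\sigma\ge0$ and $1\le q<\infty$, and suppose that \eqref{range} fails. Then no strictly convex function is a locally uniform limit of solutions of \eqref{rik} of class
$$
C^{1,\alpha}_{\rm loc}(\Omega)\cap W^{2+\sigma,q}_{\rm loc}(\Omega)\cap W^{2,\lceil k/2\rceil}_{\rm loc}(\Omega).
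$$
The third space may be omitted if $q+\frac{\sigma q}{1-\alpha}\ge\lceil k/2\rceil$, which is always so when $k\le4$.
\end{thm}

\begin{corollary}
Let $1\le p<k$, and assume $k\le4$ or $p\ge\lceil k/2\rceil$. The solutions of \eqref{rik} in $W^{2,p}\cap c^{1,\alpha}\cap W^{2+\sigma,q}$ are dense in $c^{1,\alpha}(\overline\Omega)$ if and only if \eqref{range} holds.
\end{corollary}

For example, in the plane the $C^1\cap W^{s,q}$ solutions of $\det D^2u=0$, $s\ge2$, are dense in $C^1$ exactly when $(s-1)q<2$. Thus they may have almost three integrable derivatives.

\begin{remark}
The two bounds in \eqref{range} have different origins. If $\sigma q\ge(1-\alpha)(k-q)$, interpolation places the solution in $W^{2,k}$. The bound $\sigma q<1$ is a separate obstruction, present when $k\ge3$. If the Hessian is too regular to jump, then a typical ruling can stop only at a focal point; see Section \ref{s:rulings}.
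\end{remark}

\begin{remark}
The construction uses no laminates. A function is replaced by a maximum of small pyramids, the edges are rounded off, and the procedure is repeated where at least $k+1$ facets interact. Pyramids are a classical tool for differential inclusions \cite{DM}. Gluing by a regularized maximum comes from Richberg's smoothing theorem, as presented in \cite[\S I.5.E]{Dem}. The choice of generic parameters by averaging is in the spirit of the Federer--Fleming deformation theorem. The proof of Theorem \ref{t:rigid} starts from the classical use of partial derivatives as coordinates \cite{HN}, combined with a Lusin-type truncation \cite{Liu}.
\end{remark}

\begin{remark}
If $\sigma>0$ and $u$ is not a solution, the sequence $u_j$ cannot be bounded in $W^{2+\sigma,q}$, since the Hessians would then converge in $L^1$. For $k\ge5$ we do not know whether the third space in Theorem \ref{t:rigid} can always be omitted.
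\end{remark}

\section{Preliminaries}

Cubes are closed, with sides parallel to the axes. We write $\ell(Q)$ for the side of $Q$, $x_Q$ for its center and $2Q$ for the concentric double. Matrices carry the operator norm.

\subsection{Fractional Sobolev spaces}
We use the Sobolev--Slobodeckij scale, with
$$
[f]_{\sigma,q}^q=\int_{\rn}\int_{\rn}\frac{|f(x)-f(x')|^q}{|x-x'|^{n+\sigma q}}\,dx\,dx',\qquad 0<\sigma<1.
$$
For these $\sigma$, the class $W^{\sigma,q}_{\rm loc}$ is preserved by bi-Lipschitz changes of variables. For each $l$-dimensional coordinate subspace $E$ one has the standard estimate
\begin{equation}\label{dir}
\int_E\frac{\|f(\cdot+\eta)-f\|_q^q}{|\eta|^{l+\sigma q}}\,d\eta\le C[f]^q_{\sigma,q}.
\end{equation}
In particular, $f$ is of class $W^{\sigma,q}$ on almost every translate of $E$.

Let $0\le s_1<s_2$ and $0<\theta<1$. By \cite[Theorem 1]{BM}, on a ball $W^{s_1,\infty}\cap W^{s_2,q}\subset W^{\theta s_1+(1-\theta)s_2,\,q/(1-\theta)}$, unless $s_2$ is an integer, $q=1$ and $s_2-s_1\le1$. For $s_1=\alpha$ and $s_2=1+\sigma>1$ the exception does not occur. Applying this to the gradient, we obtain
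\begin{equation}\label{GN}
C^{1,\alpha}_{\rm loc}\cap W^{2+\sigma,q}_{\rm loc}\subset W^{2,q_*}_{\rm loc},\qquad q_*=q+\frac{\sigma q}{1-\alpha}.
\end{equation}
For $\sigma=0$ this inclusion is trivial.

\subsection{Little H\"older spaces}
The space $c^{1,\alpha}$ is the closure of the smooth functions in $C^{1,\alpha}$, and $c^{1,0}=C^{1,0}=C^1$. It contains $C^{1,1}$. Given $u\in W^{2,p}(\Omega)$, the usual local translations and mollifications produce $w_j\in C^\infty_c(\rn)$ converging to $u$ in $W^{2,p}(\Omega)$, and also in $C^{1,\alpha}(\overline\Omega)$ if $u\in c^{1,\alpha}(\overline\Omega)$; see \cite[Section 9]{LMP}.

\subsection{Polynomials and maximal functions}
If $f$ is continuous and of class $W^{1,1}$, integration along rays gives
\begin{equation}\label{tay1}
\fint_{B(x,s)}|f-f(x)|\le s\sup_{s'\le s}\fint_{B(x,s')}|\nabla f|.
\end{equation}
Let $f\in C^1\cap W^{2,1}$, and let $\Pi$ be a polynomial of degree at most two with the same value and gradient at $x$. Using \eqref{tay1} twice we get
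\begin{equation}\label{tay2}
\fint_{B(x,s)}|f-\Pi|\le s^2\sup_{s'\le s}\fint_{B(x,s')}|D^2f-D^2\Pi|.
\end{equation}
If a polynomial $\Pi$ of degree at most two satisfies $|\Pi|\le\lambda$ on a quarter (in measure) of $B(x,s)$, then by scaling and compactness
\begin{equation}\label{poly}
|D^i\Pi(x)|\le C\lambda s^{-i},\qquad i=0,1,2.
\end{equation}
Finally, $M$ denotes the Hardy--Littlewood maximal operator. Besides its usual bounds we need the estimate of Adams \cite{Ad} for the Hausdorff content:
\begin{equation}\label{adams}
\mathcal H^{n-1}_\infty(\{Mf>\lambda\})\le C\lambda^{-1}\|\nabla f\|_1,\qquad f\in W^{1,1}(\rn).
\end{equation}

\section{The building block}

Let $K>0$. We call $w$ \emph{$K$-admissible} on a cube $Q$ if $w$ is $C^\infty$ near $Q$ and
$$
|D^2w|\le K,\qquad |D^3w|\le K/\ell(Q)\qquad\text{on }Q.
$$
In this section constants depend only on $n$, except that $C_\beta$ also depends on $\beta$.

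\begin{lemma}\label{l:block}
Let $w$ be $K$-admissible on $Q$, let $a$ be a positive integer, and let $N\ge1$. Put
$$
\rho(x)=\min\{\dist(x,\rn\setminus Q),\ \ell(Q)/N\}.
$$
There exist $g\in C^{1,1}(\rn)$, smooth in $\inte Q$ and zero elsewhere, and a family $\Bad$ of nonoverlapping cubes in $\inte Q$, locally finite there, such that:
\begin{enumerate}
\item $|g|\le CK\rho^2$, $|\nabla g|\le CK\rho$, $|D^2g|\le CKa$ and $|D^3g|\le CKa^2/\rho$ in $\inte Q$;
\item $\rank D^2(w+g)<k$ in $\inte Q\setminus\bigcup\Bad$;
\item for $P\in\Bad$ we have $\ell(P)\le\ell(Q)/(aN)$, and $w+g$ is $C_0aK$-admissible on $P$, where $C_0\ge1$;
\item for every $\beta\in[0,1)$,
$$
\sum_{P\in\Bad}\ell(P)^{n-\beta}\le C_\beta\,a^{-k}(aN)^\beta\,\ell(Q)^{n-\beta}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $K=\ell(Q)=1$.

{\sc Step 1.} Let $\W$ consist of the maximal dyadic subcubes $W$ of $Q$ with $\diam W\le\inf_W\rho$. They cover $\inte Q$. Since $\rho$ is $1$-Lipschitz,
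\begin{equation}\label{whit}
\tfrac12\diam W\le\rho\le5\diam W\qquad\text{on }2W.
\end{equation}
Thus $2W\subset\inte Q$, and each $2W$ meets a bounded number of other doubles, all of comparable size.

Let $T_W$ be the first order Taylor polynomial of $w$ at $x_W$. To each index $i=(W,e)$, where $W\in\W$ and $e\in\{\pm e_1,\dots,\pm e_n\}$, we attach $s_i=\ell(W)$ and the affine function
$$
L_i(x)=T_W(x)+(n+3)s_i\bigl(6s_i-8e\cdot(x-x_W)\bigr)+\theta_is_i^2.
$$
The numbers $\theta_i\in[0,1]$ will be fixed in Step 4. For $\eta=(\eta_i)$ with $|\eta_i|\le1$ and $x\in\inte Q$, set
$$
U_\eta(x)=\max_{W:\,x\in2W}\ \min_{i=(W,e)}\bigl(L_i(x)+\eta_is_i^2/a\bigr).
$$
On $2W$ we have $|w-T_W|\le\frac n2\ell(W)^2$. Hence the minimum belonging to $W$ is larger than $w$ on $W$, and smaller than $w$ at the points of $2W$ with $|x-x_W|_\infty\ge\frac78\ell(W)$. It follows that $U_\eta>w$. It also follows that, in a neighborhood of any $x_0\in\inte Q$ which is independent of $\eta$, the maximum may be taken over the fixed finite family $\{W: x_0\in\inte 2W\}$.

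Let the $\eta_i$ be independent random variables with a fixed smooth density supported in $[-1,1]$, and let $\tilde w(x)$ be the expectation of $U_\eta(x)$. We put $g=\tilde w-w$ in $\inte Q$ and $g=0$ elsewhere.

{\sc Step 2.} Fix $x_0\in W_0\in\W$ and write $s=\ell(W_0)$. Let $I$ be the set of indices $(W,e)$ with $x_0\in\inte2W$. For $z\in\er^I$ define
$$
\mu(z)=\max_W\min_e z_{(W,e)},\qquad G(z)=\mathbb E\,\mu\bigl((z_i+\eta_is_i^2/a)_{i\in I}\bigr).
$$
Then $\tilde w=G\circ L$ near $x_0$, where $L=(L_i)_{i\in I}$. The function $\mu$ is $1$-Lipschitz for the maximum norm, and $G$ is its mollification at scales comparable to $s^2/a$. Hence $G$ is smooth and
$$
|G(z)|\le|z|_\infty+Cs^2,\qquad |D^lG|\le C(a/s^2)^{l-1},\quad l=1,2,3.
$$
With $\mathbf 1=(1,\dots,1)$ we also have
\begin{equation}\label{equiv}
G(z+c\mathbf 1)=G(z)+c,\qquad c\in\er.
\end{equation}
Let $T$ be the first order Taylor polynomial of $w$ at $x_0$. Then $\tilde w=T+G(L-T\mathbf 1)$ near $x_0$, while $|(L_i-T)(x_0)|\le Cs^2$ and $|\nabla(L_i-T)|\le Cs$. Therefore, at $x_0$,
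\begin{equation}\label{der}
|g|\le Cs^2,\quad|\nabla g|\le Cs,\quad|D^2\tilde w|\le Ca,\quad|D^3\tilde w|\le Ca^2/s.
\end{equation}
Together with \eqref{whit} this gives (1), and (1) implies $g\in C^{1,1}(\rn)$.

{\sc Step 3.} Keep this notation and put $z^0=L(x_0)$, $\delta=\max_{i\in I}s_i^2/a$ and
$$
J=\{i\in I:\ |z^0_i-\mu(z^0)|\le4\delta\}\ne\emptyset.
$$
The value $\mu(z)$ is always one of the coordinates of $z$. In the box $|z-z^0|_\infty<2\delta$ it must be a coordinate with index in $J$. By continuity, $\mu$ does not depend on the other coordinates in this box. Consequently $D^2G(z^0)$ vanishes outside the block $J\times J$. By \eqref{equiv} it annihilates $\mathbf 1$, so its rank is at most $\#J-1$. As $L$ is affine,
\begin{equation}\label{count}
\rank D^2\tilde w(x_0)\le\#J-1.
\end{equation}

Divide each $W_0\in\W$ into $a^n$ equal cubes. Put such a cube $P$ in $\Bad$ if there are $k+1$ distinct indices $i=(W,e)$ with $2W\cap W_0\neq\emptyset$ whose values $L_i(x_P)$ differ pairwise by at most $C_1\ell(W_0)^2/a$. For indices of this kind $|\nabla(L_i-L_{i'})|\le C\ell(W_0)$. So, if $C_1$ is large, \eqref{count} shows that $P\in\Bad$ whenever $P$ contains a point with $\rank D^2\tilde w\ge k$. This is (2). Property (3) follows from \eqref{der}, since $\ell(P)=s/a$ and $s\le1/N$.

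{\sc Step 4.} Choose the $\theta_i$ independently and uniformly in $[0,1]$. Fix $P$ and $k+1$ indices as above, and condition on $\theta_i$ for one of them. For the values $L_i(x_P)$ to be as close as required, each of the other $k$ variables must fall in a prescribed interval of length $C/a$. There are boundedly many choices of indices, so $P\in\Bad$ with probability at most $Ca^{-k}$.

For $l\ge0$ consider the cubes $W\in\W$ with $2^{-l-1}<N\ell(W)\le2^{-l}$. By \eqref{whit} their total volume is at most $C2^{-l}$. Let $v_l$ be the volume of the cubes of $\Bad$ contained in them. The expectation of $\sum_l2^l(l+1)^{-2}v_l$ is at most $Ca^{-k}$. We may therefore fix $(\theta_i)$ so that $v_l\le Ca^{-k}(l+1)^22^{-l}$ for all $l$. Then, for every $\beta\in[0,1)$,
$$
\sum_{P\in\Bad}\ell(P)^{n-\beta}\le\sum_{l\ge0}v_l\,(2^{l+1}aN)^\beta\le C_\beta\,a^{-k}(aN)^\beta .
$$
This proves (4).
\end{proof}

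\section{The iteration from a smooth function}

Theorem \ref{t:main} will be deduced in Section \ref{s:concl} from the following statement on one cube.

\begin{lemma}\label{l:cube}
Let $0\le\alpha<1$ and let $w$ be $K$-admissible on a cube $Q_0$ with $\ell(Q_0)\le1$. There is $g\in c^{1,\alpha}(\rn)$, vanishing outside $Q_0$, such that:
\begin{enumerate}
\item $g\in W^{2+\sigma,q}(\rn)$ whenever \eqref{range} holds, and
$$
\int|D^2g|^q\le C(n,q,\alpha)K^q|Q_0|,\qquad 1\le q<k;
$$
\item $w+g$ is smooth, with Hessian of rank less than $k$, on an open set of full measure in $Q_0$;
\item $\|g\|_{C^{1,\alpha}}\le C(n,\alpha)K\ell(Q_0)^{1-\alpha}$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this section and the next three. By scaling we assume $K=\ell(Q_0)=1$.

\subsection{The parameters}
Each use of Lemma \ref{l:block} loses a constant factor. We let $a$ grow from step to step, so that these losses are absorbed for all exponents at once. With $\Lambda=(2C_0)^{1/(1-\alpha)}$, set
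$$
a_j=j,\qquad N_j=\Lambda j^{\alpha/(1-\alpha)},\qquad K_j=C_0^j\,j!,\qquad \ell_j=\Lambda^{-j}(j!)^{-1/(1-\alpha)}.
$$
Then $K_j=C_0a_jK_{j-1}$, $\ell_j=\ell_{j-1}/(a_jN_j)$ and
\begin{equation}\label{par}
K_j\ell_j^{1-\alpha}=2^{-j}.
\end{equation}

\subsection{The inductive step}
Let $f_0=w$ and $\Q_0=\{Q_0\}$. Suppose that $\Q_{j-1}$ is a family of nonoverlapping cubes in $Q_0$ of side at most $\ell_{j-1}$, on each of which $f_{j-1}$ is $K_{j-1}$-admissible. For $Q\in\Q_{j-1}$, Lemma \ref{l:block} with parameters $a_j$ and $N_j$ provides $g_Q$ and $\Bad_Q$. Define
$$
g_j=\sum_{Q\in\Q_{j-1}}g_Q,\qquad f_j=f_{j-1}+g_j,\qquad\Q_j=\bigcup_{Q\in\Q_{j-1}}\Bad_Q.
$$
By Lemma \ref{l:block}(3) the induction continues. The sum defining $g_j$ converges in $C^1$, because only finitely many of the cubes exceed any given size. Hence $g_j\in C^{1,1}(\rn)$, and
\begin{equation}\label{gj}
\|g_j\|_{C^1}\le CK_j\ell_j,\qquad\|D^2g_j\|_\infty\le CK_j.
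\end{equation}
Iterating Lemma \ref{l:block}(4) we find, with $C=C(n,\alpha,\beta)$,
\begin{equation}\label{content}
\sum_{Q\in\Q_j}\ell(Q)^{n-\beta}\le C^j\,(j!)^{-k+\beta/(1-\alpha)},\qquad0\le\beta<1.
\end{equation}
By \eqref{par} and \eqref{gj}, the series $g=\sum_{j\ge1}g_j$ converges in $C^1$.

\section{Fractional Sobolev estimate}

The function $g_j$ vanishes with its gradient outside the interiors of the cubes of $\Q_{j-1}$. So \eqref{gj} and \eqref{content} with $\beta=0$ give
$$
\|D^2g_j\|_q^q\le C^j\,j^k\,(j!)^{q-k}.
$$
For $q<k$ the $q$-th roots are summable. This proves Lemma \ref{l:cube}(1) for $\sigma=0$.

Now let $\sigma>0$ satisfy \eqref{range} and put $\beta=\sigma q$. Then $\beta<1$ and $\sigma<1$. For $x\in\inte Q$, $Q\in\Q_{j-1}$, let $r(x)=\rho(x)/(2a_j)$, where $\rho$ belongs to $Q$ and $N_j$. By Lemma \ref{l:block}(1),
$$
|D^2g_j(x')-D^2g_j(x)|\le CK_j\min\{1,|x'-x|/r(x)\}\qquad\text{for a.e. }x'\in\rn.
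$$
In the double integral defining the seminorm, we may by symmetry restrict $x$ to the cubes of $\Q_{j-1}$, at the price of a factor $2$. Since $\beta<1$, we have $\int_Q\rho^{-\beta}\le CN_j^\beta\ell(Q)^{n-\beta}$. Hence
\begin{align*}
[D^2g_j]_{\sigma,q}^q&\le CK_j^q\sum_{Q\in\Q_{j-1}}\int_Qr(x)^{-\beta}\,dx
\le CK_j^q(a_jN_j)^\beta\sum_{Q\in\Q_{j-1}}\ell(Q)^{n-\beta}\\
&\le C^j\,j^k\,(j!)^{\,q-k+\beta/(1-\alpha)}.
\end{align*}
The exponent of $j!$ is negative by \eqref{range}. Thus $\sum_jg_j$ converges absolutely in $W^{2+\sigma,q}(\rn)$.

\section{The rank of the limit}

For $Q\in\Q_{j-1}$ the set $O_Q=\inte Q\setminus\bigcup\Bad_Q$ is open, because $\Bad_Q$ is locally finite. All $g_i$ with $i>j$ vanish on it. So on $O_Q$ the function $w+g=f_j$ is smooth and its Hessian has rank less than $k$. A point of $Q_0$ lying in no $O_Q$ either lies on the boundary of one of countably many cubes, or lies in $\bigcup\Q_j$ for every $j$. By \eqref{content} with $\beta=0$, such points form a null set. This proves Lemma \ref{l:cube}(2).

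\section{H\"older estimate}

Interpolating between the two bounds in \eqref{gj} and using \eqref{par}, we get
$$
\|g_j\|_{C^{1,\alpha}}\le CK_j\ell_j^{1-\alpha}=C2^{-j}.
$$
As $g_j\in C^{1,1}\subset c^{1,\alpha}$, the series converges in $c^{1,\alpha}$. This completes the proof of Lemma \ref{l:cube}. \qed

\section{Rulings}\label{s:rulings}

In this section points are written as $x=(y,t)\in\er^{n-1}\times\er$, and $\B'$ is the upper left $(n-1)\times(n-1)$ block of a matrix $\B$. The obstruction at $\sigma q=1$ comes from the following result.

\begin{thm}\label{t:ruled}
Let $n\ge2$, $1\le q<\infty$, and let $\kappa$ be an integer with $2\kappa\ge n$. Let $u\in C^1_c(\rn)\cap W^{2+1/q,q}\cap W^{2,\kappa}$ and $H=D^2u$. Suppose that $\det H=0$ a.e. in an open ball $U$. Then almost every $x\in U$ at which $H'(x)$ is invertible is joined to $\partial U$ by a segment on which $\nabla u$ is constant.
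\end{thm}

We take the precise representative of $H$. A point $x\in U$ is called \emph{regular} if it is a Lebesgue point of $H$ and $H'(x)$ is invertible.

\subsection{Typical curves}

\begin{lemma}\label{l:curves}
Let $f\in W^{1/q,q}_{\rm loc}(\rn)$, and let $\Gamma$ be a locally bi-Lipschitz map from an open subset of $\er^{n-1}\times\er$ into $\rn$. For a.e.\ $\xi\in\er^{n-1}$ the curve $\gamma=\Gamma(\xi,\cdot)$ satisfies, locally uniformly in $t$,
\begin{equation}\label{vmo}
\lim_{s\to0}\fint_{t-s}^{t+s}\fint_{B(\gamma(t),s)}|f(\gamma(t'))-f(x)|\,dx\,dt'=0.
\end{equation}
If $q=1$, then for a.e.\ $\xi$ the means of $f$ over $B(\gamma(t),s)$ also converge, locally uniformly as $s\to0$, to a continuous function of $t$.
\end{lemma}

\begin{proof}
After localizing, $\Gamma$ is bi-Lipschitz on a box and $f\in W^{1/q,q}(\rn)$.

Let $q>1$. The function $E(x)=\int|f(x)-f(x')|^q|x-x'|^{-n-1}dx'$ is integrable, so $E\circ\gamma$ is integrable for a.e.\ $\xi$. By Jensen's inequality, the $q$-th power of the mean in \eqref{vmo} is at most $C\int_{t-s}^{t+s}E\circ\gamma$, which tends to zero uniformly.

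Let $q=1$. We may assume that $f$ is precisely represented. Choose $f_j\in C_c^\infty$ with $\|\nabla(f-f_j)\|_1\le4^{-j}$. By \eqref{adams}, those $\xi$ for which $\gamma$ meets $\{M(f-f_j)>2^{-j}\}$ form a set of measure at most $C2^{-j}$. By the Borel--Cantelli lemma, for a.e.\ $\xi$ and all large $j$,
$$
\fint_{B(\gamma(t),s)}|f-f_j(\gamma(t))|\le2^{-j}+s\|\nabla f_j\|_\infty\qquad\text{for all }t,\ s.
$$
Thus $f_j\circ\gamma\to f\circ\gamma$ uniformly, and the points of $\gamma$ are Lebesgue points uniformly. Both assertions follow.
\end{proof}

Note that \eqref{vmo} makes the mean oscillation of $f$ on $B(\gamma(t),s)$ tend to zero.

\subsection{Legendre charts}
Let $\A$ be a symmetric matrix with $\A'$ invertible, let $\delta>0$, and let $B_0\subset\subset U$ be an open ball of radius $r$. Put
$$
m(x)=\sup_{0<s\le4r}\fint_{B(x,s)}|H-\A|,\qquad F=\{x\in\overline B_0:\ m(x)\le\delta\}.
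$$
The set $F$ is compact. For $x\in F$ let $\Pi_x$ be the quadratic polynomial with Hessian $\A$ and the same value and gradient as $u$ at $x$. If $x,x'\in F$ and $s=|x-x'|$, then \eqref{tay2} gives $\fint_{B(x,s)}|\Pi_x-\Pi_{x'}|\le C\delta s^2$. By \eqref{poly}, the value and the gradient of $\Pi_x-\Pi_{x'}$ at $x$ are at most $C\delta s^2$ and $C\delta s$. These are the hypotheses of the $C^{1,1}$ version of Whitney's extension theorem \cite{Gl} for $u-\frac12\A x\cdot x$. We obtain $\tilde u\in C^{1,1}(\rn)$ with
$$
\tilde u=u,\quad\nabla\tilde u=\nabla u\quad\text{on }F,\qquad\|D^2\tilde u-\A\|_\infty\le C_2\delta,
$$
where $C_2=C_2(n)\ge1$. In particular $D^2\tilde u=H$ a.e.\ on $F$.

A \emph{chart} is such a triple $(\A,\delta,B_0)$ with rational data and $2C_2\delta|(\A')^{-1}|\le1$. There are countably many charts. In a chart, $(y,t)\mapsto(\nabla_y\tilde u(y,t),t)$ is a bi-Lipschitz homeomorphism of $\rn$. Denote its inverse by $\Gamma(\xi,t)=(Y(\xi,t),t)$. The partial Legendre transform $v=\xi\cdot Y-\tilde u\circ\Gamma$ has the Lipschitz gradient
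\begin{equation}\label{gradv}
\nabla v=(Y,\,-\partial_t\tilde u\circ\Gamma).
\end{equation}
Its Hessian is a.e.\ equal to $V:=\Theta(D^2\tilde u\circ\Gamma)$, where
$$
\Theta\begin{pmatrix}\B'&b\\ b^T&c\end{pmatrix}=\begin{pmatrix}(\B')^{-1}&-(\B')^{-1}b\\ -b^T(\B')^{-1}&b^T(\B')^{-1}b-c\end{pmatrix}.
$$
The map $\Theta$ is a smooth involution, hence bi-Lipschitz on $\{|\B-\A|\le C_2\delta\}$. Its last entry is $-\det\B/\det\B'$. Therefore
\begin{equation}\label{vtt}
V=\Theta(H\circ\Gamma)\quad\text{and}\quad V_{nn}=v_{tt}=0\qquad\text{a.e. on }\Gamma^{-1}(F).
\end{equation}

We say that the chart is \emph{adapted} to $x_1$ if $x_1\in B_0$ and
$$
\fint_{B(x_1,s)}|H-\A|\le c_0\delta\qquad\text{for }0<s\le16r.
$$
Here $c_0=c_0(n)<\frac12$ is a small constant, fixed in the next proof. Every regular point has an adapted chart, and belongs to the set $F$ of that chart.

\begin{lemma}\label{l:key}
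Fix a chart. For a.e.\ $\xi$ the following holds: if the chart is adapted to $\Gamma(\xi,t_1)$, then $\Gamma(\xi,t)\in F$ for all $t$ near $t_1$.
\end{lemma}

For $q>1$ a function in $W^{1/q,q}(\er)$ need not be continuous, so this is not a consequence of the regularity of $H$ alone. The missing continuity will come from \eqref{vtt}.

\begin{proof}
We discard several null sets of $\xi$, none of which depends on $t_1$. Write $\gamma=\Gamma(\xi,\cdot)$ and $h_j=2^{-j}$, and let $H_j(t)$ be the mean of $H$ over $B(\gamma(t),h_j)$. We take $j_0$ large, and then $t$ so close to $t_1$ that
\begin{equation}\label{start}
|\gamma(t)-\gamma(t_1)|\le h_{j_0},\qquad|H_{j_0}(t)-\A|\le\tfrac32c_0\delta.
\end{equation}
Constants $C$ may depend on $u$, $q$, the chart and $\xi$, but not on $t$, $j$ or $j_0$. Constants $C_n$ depend only on $n$. By $o(1)$ we mean a quantity that tends to zero as $j_0\to\infty$, uniformly in $t$ and $j\ge j_0$.

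{\sc Step 1.} We shall prove, for every $j\ge j_0$, that
\begin{equation}\label{ind}
|H_i(t)-\A|\le2c_0\delta\qquad\text{for }j_0\le i\le j.
\end{equation}
If \eqref{ind} holds for a given $j$, then
\begin{equation}\label{means}
\fint_{B(\gamma(t),s)}|H-\A|\le C_nc_0\delta\qquad\text{for }h_j\le s\le8r.
\end{equation}
For $s\ge h_{j_0}$ this holds because the chart is adapted. For smaller $s$ it follows from \eqref{ind} and Lemma \ref{l:curves}. So, for small $c_0$, the validity of \eqref{ind} for all $j$ gives $m(\gamma(t))\le\delta$, as required. If $q=1$, then \eqref{ind} follows at once from \eqref{start} and the last assertion of Lemma \ref{l:curves}.

From now on $q>1$. Since $|m(\cdot+\eta)-m|\le M(H(\cdot+\eta)-H)$ a.e., we have $m\in W^{1/q,q}_{\rm loc}$. By \eqref{means} and the weak type $(1,1)$ inequality, $m\le C_nc_0\delta$ on half of $B(\gamma(t),h_j)$. We apply \eqref{vmo} to $m$ and fix $c_0$ small. Then \eqref{ind} implies
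\begin{equation}\label{mline}
\fint_{t-h_j}^{t+h_j}m\circ\gamma\le C_nc_0\delta+o(1)\le\delta/4.
\end{equation}

{\sc Step 2.} Let $\Phi$ be the pair $(H,m)\circ\Gamma$, multiplied by a cut-off function equal to $1$ near $\Gamma^{-1}(\overline B_0)$. Then $\Phi\in W^{1/q,q}(\rn)$. By \eqref{dir} with $l=n-1$, for a.e.\ $\xi$ we have
\begin{equation}\label{trans}
\int_\er\fint_{B(\xi,s)}|\Phi(\xi',t')-\Phi(\xi,t')|^q\,d\xi'\,dt'\le Cs\qquad\text{for all }s>0.
\end{equation}
Put $\nu=2q+1$, $\beta=1-\frac1{2\nu}$ and
$$
e_j(\xi')=h_j^{\beta-1}\iint_{|t'-t''|\le2h_j}\frac{|\Phi(\xi',t')-\Phi(\xi',t'')|^q}{|t'-t''|^{1+\beta}}\,dt'\,dt''.
$$
Summing a geometric series and using \eqref{dir} with $l=1$, we get $\sum_j\|e_j\|_1<\infty$. On an interval $I$ of length $2h_j$, the Sobolev--Poincar\'e inequality for the embedding $W^{\beta/q,q}(I)\subset L^{2\nu q}(I)$ gives
\begin{equation}\label{sob}
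\fint_I\Bigl|\Phi(\xi',\cdot)-\fint_I\Phi(\xi',\cdot)\Bigr|^{2\nu q}\le Ce_j(\xi')^{2\nu}.
\end{equation}
By the weak type inequality in $\er^{n-1}$, $\int\min\{1,Me_j\}^2\le C\|e_j\|_1$. So for a.e.\ $\xi$ we have $e_j(\xi)\le Me_j(\xi)$ for all $j$, and
\begin{equation}\label{eps}
\ep_j:=h_j+\bigl(Me_j(\xi)\bigr)^2\qquad\text{satisfies}\qquad\sum_{j\ge j_0}\ep_j=o(1).
\end{equation}
We may also assume that, for a.e.\ $t'$, the bound on $D^2\tilde u$ holds at $\gamma(t')$, and that $D^2\tilde u=H$ and $\det H=0$ there if $\gamma(t')\in F$.

{\sc Step 3.} Suppose that \eqref{mline} holds. Write $h=h_j$, $\ep=\ep_j$, $I=(t-h,t+h)$ and $s=h\ep^q$. As $j_0$ is large, $\Gamma$ maps $B(\xi,s)\times I$ into $B_0$. By \eqref{trans} and H\"older's inequality,
\begin{equation}\label{trans2}
\fint_I\fint_{B(\xi,s')}|\Phi(\xi',t')-\Phi(\xi,t')|\,d\xi'\,dt'\le C\ep\qquad\text{for }s'\le s.
\end{equation}
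By Chebyshev's inequality, at least half of the points $\xi'\in B(\xi,s)$ satisfy both $\fint_Im(\Gamma(\xi',\cdot))\le\delta/2$ and $e_j(\xi')\le4Me_j(\xi)$. For these points, \eqref{sob} shows that $m(\Gamma(\xi',\cdot))>\delta$ on a fraction at most $C\ep^\nu$ of $I$. Since $V$ is bounded, \eqref{vtt} yields
\begin{equation}\label{small}
\fint_I|v_{tt}(\xi',\cdot)|\le C\ep^\nu\qquad\text{for half of the }\xi'\in B(\xi,s).
\end{equation}
In the same way, \eqref{mline} and \eqref{sob} show that $I_*=\{t'\in I: m(\gamma(t'))>\delta/2\}$ satisfies
\begin{equation}\label{star}
|I_*|\le C\ep^\nu h\le C\ep h.
\end{equation}
For a.e.\ $(\xi',t')\in B(\xi,s)\times(I\setminus I_*)$ we have
$$
|V(\xi',t')-V(\xi,t')|\le C|\Phi(\xi',t')-\Phi(\xi,t')|.
$$
Indeed, either $\Gamma(\xi',t')\in F$ and \eqref{vtt} applies, or the two values of $m$ differ by at least $\delta/2$. With \eqref{trans2} and \eqref{star} this gives
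\begin{equation}\label{trans3}
\fint_I\fint_{B(\xi,s')}|V(\xi',t')-V(\xi,t')|\,d\xi'\,dt'\le C\ep\qquad\text{for }s'\le s.
\end{equation}

{\sc Step 4.} Let $\varphi\in C_c^\infty(-1,1)$ be even with integral $1$. Put $\varphi_h=h^{-1}\varphi(\cdot/h)$ and $V_j(t)=\int\varphi_{h_j}(t'-t)V(\xi,t')\,dt'$. We claim that \eqref{mline} implies
\begin{equation}\label{incr}
|V_{j+1}(t)-V_j(t)|\le C\ep_j.
\end{equation}
Let $\psi(t')=(\varphi_{h/2}-\varphi_h)(t'-t)$, and define functions of $\xi'$ by
$$
w_0=\int\psi\, v\,dt',\qquad w_1=\int\psi\,v_t\,dt',\qquad\Psi=\int\psi\, V\,dt'.
$$
We have to estimate $\Psi(\xi)$. The function $\psi$ is orthogonal to affine functions, so it has a second primitive supported in $I$. Integrating by parts and using \eqref{small}, we find that
$$
|w_0|\le Ch^2\ep^\nu\quad\text{and}\quad|w_1|\le Ch\ep^\nu\qquad\text{on half of }B(\xi,s).
$$
By \eqref{trans3}, $\fint_{B(\xi,s')}|\Psi-\Psi(\xi)|\le C\ep$ for $s'\le s$. Moreover, the block $\Psi'$ equals $D^2w_0$ a.e. By \eqref{tay2}, $w_0$ differs on $B(\xi,s)$ by at most $Cs^2\ep$ in the mean from a polynomial with Hessian $\Psi'(\xi)$. That polynomial is thus bounded by $Cs^2\ep+Ch^2\ep^\nu$ on a quarter of the ball. Now \eqref{poly} gives
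$$
|\Psi'(\xi)|\le C\ep+C(h/s)^2\ep^\nu=C\ep+C\ep^{\nu-2q}\le C\ep.
$$
The mixed block of $\Psi$ equals $\nabla w_1$ a.e. The same argument with \eqref{tay1} bounds its value at $\xi$ by $C\ep+C(h/s)\ep^\nu\le C\ep$. Finally, $V_{nn}(\xi,\cdot)=0$ a.e.\ on $I\setminus I_*$, so $|\Psi_{nn}(\xi)|\le C\ep$. This proves \eqref{incr}.

{\sc Step 5.} For $j=j_0$, \eqref{ind} holds by \eqref{start}. Assume it for some $j$. Then Steps 3 and 4 apply at every scale $h_i$, $j_0\le i\le j$. From \eqref{vtt}, \eqref{star} and \eqref{vmo} we obtain $V_i(t)=\Theta(H_i(t))+o(1)$ for these $i$. By \eqref{incr} and \eqref{eps}, $V_j(t)-V_{j_0}(t)=o(1)$. As $\Theta$ is bi-Lipschitz, $H_j(t)-H_{j_0}(t)=o(1)$. Also $H_{j+1}(t)-H_j(t)=o(1)$ by \eqref{vmo}. Therefore
$$
|H_{j+1}(t)-\A|\le\tfrac32c_0\delta+o(1)\le2c_0\delta
$$
for $j_0$ large, independently of $j$. This closes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{t:ruled}}

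{\sc Step 1.} We first find short rulings. Fix a chart and a nondegenerate compact interval $J$ with rational ends, and let
$$
Z_0=\{\xi:\ \Gamma(\{\xi\}\times J)\subset F\}.
$$
By \eqref{vtt}, $v(\xi,\cdot)$ is affine on $J$ for a.e.\ $\xi\in Z_0$. For $t\in J$, subtract from $v(\xi,t)$ the affine interpolation of its values at the ends of $J$. The result is a $C^1$ function of $\xi$ that vanishes a.e.\ on $Z_0$, so its gradient vanishes at all density points of $Z_0$. By \eqref{gradv} there are Lipschitz maps $Y_0,Y_1$ such that, for a.e.\ $\xi\in Z_0$,
$$
Y(\xi,t)=Y_0(\xi)+tY_1(\xi)\quad(t\in J),
$$
and $\nabla u=(\xi,-v_t)$ is constant on the segment $\Gamma(\{\xi\}\times J)$.

Up to a null set, $Z_0$ is a countable union of Borel sets $Z$ of such points, on each of which $Y_0$ and $Y_1$ agree with $C^1$ maps. For each $Z$ we replace $Y_0,Y_1$ by these maps and define, for all $\xi$ and $t$,
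$$
X(\xi,t)=(Y_0(\xi)+tY_1(\xi),\,t),\qquad S(\xi,t)=DY_0(\xi)+tDY_1(\xi).
$$
We keep only the density points of $Z$. Since $X=\Gamma$ on $Z\times J$ and $\Gamma$ is bi-Lipschitz, $S$ is then invertible on $Z\times J$. For $\xi\in Z$ let $J(\xi)\supset\inte J$ be the maximal open interval on which $X(\xi,t)\in U$, $\det S(\xi,t)\ne0$, and $\nabla u(X(\xi,t))$ is constant. On the Borel set $R=\{(\xi,t):\xi\in Z,\ t\in J(\xi)\}$ we have
\begin{equation}\label{inverse}
\nabla_yu(X(\xi,t))=\xi .
\end{equation}
In particular $X$ is injective on $R$.

We have obtained countably many families $(Z,X)$ of open segments $X(\{\xi\}\times J(\xi))$. By Lemma \ref{l:key} there is a null set $\mathcal N\subset\er^{n-1}$ such that every regular point $x$ with $\nabla_yu(x)\notin\mathcal N$ lies on one of these segments. We shall enlarge $\mathcal N$ by further null sets. This is harmless: the regular points are covered by the sets $F$, on which $(\nabla_yu,t)=\Gamma^{-1}$, so $\nabla_yu(x)\notin\mathcal N$ for a.e.\ regular $x$.

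{\sc Step 2.} On $\{\det S\ne0\}$ the map $X$ is a local $C^1$ diffeomorphism, so $\nabla u\circ X$ is a Sobolev map there and the chain rule applies. Differentiating \eqref{inverse}, and using that $\nabla u\circ X$ does not depend on $t$ in $R$, we get
\begin{equation}\label{ricc}
H'(X(\xi,t))=S(\xi,t)^{-1},\qquad H(X(\xi,t))\begin{pmatrix}Y_1(\xi)\\1\end{pmatrix}=0
\end{equation}
a.e.\ on $R$. These two equations determine a symmetric matrix, which depends continuously on $t$ as long as $\det S\ne0$.

Apply Lemma \ref{l:curves} to $H$ and $X$. For $t\in\overline{J(\xi)}$, restrict the integration in \eqref{vmo} to a half of $(t-s,t+s)$ contained in $J(\xi)$. After enlarging $\mathcal N$, we conclude the following for every family: if $\xi\in Z\setminus\mathcal N$, $t\in\overline{J(\xi)}$ and $\det S(\xi,t)\neq0$, then $X(\xi,t)$ is a Lebesgue point of $H$ and \eqref{ricc} holds there.

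{\sc Step 3.} Let $\xi\in Z\setminus\mathcal N$, let $t_0$ be an end of $J(\xi)$, and put $x_0=X(\xi,t_0)$. We claim that $x_0\in\partial U$ or $\det S(\xi,t_0)=0$. Otherwise $x_0$ is regular by Step 2, and $\nabla_yu(x_0)=\xi\notin\mathcal N$ by continuity. So $x_0$ lies on an open segment of some family. By Step 2, the directions of both segments lie in the kernel of $H(x_0)$, which is one-dimensional. Hence the segments are collinear, and $\nabla u(X(\xi,t))$ stays constant past $t_0$. This contradicts the maximality of $J(\xi)$.

{\sc Step 4.} By the area formula and \eqref{ricc},
$$
\int_Z\int_{J(\xi)}|S^{-1}|^\kappa\,|\det S|\,dt\,d\xi\le\int_U|H|^\kappa<\infty .
$$
We may thus assume that the inner integral is finite for $\xi\notin\mathcal N$. Suppose that an end $t_0$ of $J(\xi)$ is a root of multiplicity $\mu$ of the nonzero polynomial $\det S(\xi,\cdot)$. Testing with a vector in the kernel of $S(\xi,t_0)$ gives $|S(\xi,t)^{-1}|\ge c/|t-t_0|$. Finiteness of the integral then forces $\mu-\kappa>-1$, that is, $\mu\ge\kappa$. The polynomial has degree at most $n-1<2\kappa$, so the two ends of the bounded interval $J(\xi)$ cannot both be roots. By Step 3, one end of the segment lies on $\partial U$. \qed

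\section{Proofs of Theorems \ref{t:main} and \ref{t:rigid}}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $w_j\in C_c^\infty(\rn)$ approximate $u$ as in Section 2.2. For each $j$ consider the cubes $Q$ of a grid of mesh $d_j\le1$ that meet $\overline\Omega$, and put $K_Q=1+\max_Q|D^2w_j|$. As $|\partial\Omega|=0$, we can take $d_j$ so small that $w_j$ is $K_Q$-admissible on each $Q$ and
$$
K_Q\le2+|D^2w_j|\ \text{ on }Q,\qquad K_Qd_j^{1-\alpha}\le\frac1j,\qquad\sum_{Q\not\subset\Omega}K_Q^p|Q|\le\frac1j.
$$
Let $g_Q$ be given by Lemma \ref{l:cube}, and set $u_j=w_j+\sum_Qg_Q$. The sum is finite, so $u_j\in c^{1,\alpha}$ and assertions (1) and (3) hold. The $g_Q$ have nonoverlapping supports, and therefore
$$
\|u_j-w_j\|_{C^{1,\alpha}}\le\frac Cj,\qquad\int|D^2(u_j-w_j)|^p\le C\int_\Omega(2+|D^2w_j|)^p+\frac Cj .
$$
This proves the convergence in $C^{1,\alpha}$, and the weak convergence if $p>1$.

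For $p=1$ we also need equi-integrability. Let $E\subset\Omega$ be measurable and $\lambda>0$. On the cubes $Q\subset\Omega$ with $K_Q\le\lambda$ we use H\"older's inequality and Lemma \ref{l:cube}(1) with $q=3/2$. On the others we use it with $q=1$. Writing $G_j=2+|D^2w_j|$, we obtain
$$
\int_E|D^2(u_j-w_j)|\le C\lambda|\Omega|^{2/3}|E|^{1/3}+C\int_{\Omega\cap\{G_j>\lambda\}}G_j+\frac Cj .
$$
The sequence $G_j$ converges in $L^1(\Omega)$, so $D^2(u_j-w_j)$ is equi-integrable. Since it tends to zero in distributions, it tends to zero weakly in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $q_*$ be as in \eqref{GN}. Since \eqref{range} fails, either $q_*\ge k$ or $\sigma q\ge1$. In both cases $q_*\ge2$, so the last sentence of the theorem follows from \eqref{GN}. Let $u$ be a solution in the stated class. In each case we find a property of $u$ that passes to locally uniform limits and excludes strict convexity.

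{\sc Case 1: $q_*\ge k$.} Here $u\in W^{2,k}_{\rm loc}$, and we use the classical argument of Aleksandrov. If $f$ is smooth on a closed ball $B\subset\er^k$ with center $x$ and radius $R$, then $\nabla f(B)$ contains the open ball of radius $(\min_{\partial B}f-f(x))_+/R$ about the origin. Hence
$$
\bigl(\min_{\partial B}f-f(x)\bigr)_+^k\le CR^k\int_B|\det D^2f|.
$$
By mollification this extends to continuous $W^{2,k}$ functions. Let $L$ be affine. We apply the inequality to $u-L$ on almost every $k$-plane parallel to the first $k$ axes, where the right side vanishes. By continuity,
$$
(u-L)(x)\ge\min_{\partial B(x,R)}(u-L)\qquad\text{whenever }B(x,R)\subset\subset\Omega.
$$
This persists in the limit. It fails for a strictly convex function when $L$ is a supporting affine function at $x$.

{\sc Case 2: $\sigma q\ge1$.} Here $u\in W^{2+1/q,q}_{\rm loc}$. We claim that each ball $B(x,R)\subset\subset\Omega$ contains in its closure a segment of length $R/(k+1)$ on which $u$ is affine. By compactness this property also passes to the limit, and no strictly convex function has it.

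After multiplying by a cut-off function equal to $1$ on $B(x,R)$, we may assume that $u$ has compact support. For $i=1,\dots,k+1$ let $B_i=B(x,\frac{iR}{k+1})$, and let $r_i$ be the essential maximum of $\rank D^2u$ on $B_i$. Since $0\le r_1\le\dots\le r_{k+1}\le k-1$, we have $r_i=r_{i+1}=:d$ for some $i$. If $d=0$, then $u$ is affine on $B_i$ and the claim holds.

Let $d\ge1$. A symmetric matrix of rank $d$ has a nonzero principal minor of order $d$. So, after permuting the coordinates, the upper left $d\times d$ block of $D^2u$ is invertible on a subset of $B_i$ of positive measure. By Fubini's theorem and \eqref{dir}, there is a $(d+1)$-plane $E$ parallel to the first $d+1$ axes such that:
\begin{itemize}
\item $u|_E\in W^{2+1/q,q}\cap W^{2,\lceil k/2\rceil}$;
\item the Hessian of $u|_E$ is singular a.e.\ in the ball $U=E\cap B_{i+1}$;
\item its upper left $d\times d$ block is invertible on a subset of $E\cap B_i$ of positive measure.
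\end{itemize}
As $d+1\le k\le2\lceil k/2\rceil$, Theorem \ref{t:ruled} applies to $u|_E$. It gives a segment from a point of $B_i$ to $\partial B_{i+1}$ on which $u$ is affine. This proves the claim.
\end{proof}

\end{document}
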